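\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UT}{\mathrm{UT}}

\begin{document}

\title{Deforming Anosov representations of surface groups after stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A projective Anosov representation in $\SL_n(\R)$ of the fundamental group of a closed orientable surface of genus $g\geq 2$ remains projective Anosov in $\SL_N(\R)$ for $N>n$. We prove that two such representations are joined by a path of projective Anosov representations in some $\SL_N(\R)$ if and only if two Stiefel--Whitney classes agree. Thus there are exactly $2^{2g+2}$ stable deformation classes. We also determine the weak homotopy type of the stable Anosov locus in terms of the stable variety of representations. As an application, we answer the stable version of Barbot's question on Anosov representations in $\SL_3(\R)$.
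\end{abstract}

\tableofcontents

\section{Introduction}

Let $F_g$ be a closed orientable hyperbolic surface of genus $g\geq2$, with fundamental group $\Gamma$ and unit tangent bundle $\UT(F_g)$. For $n\geq 2$, let
$$
\mathcal A_n\subset \mathcal R_n=\hom(\Gamma,\SL_n(\R))
$$
be the open set of projective Anosov representations. The standard inclusion $\SL_n(\R)\subset\SL_{n+1}(\R)$ maps $\mathcal A_n$ into $\mathcal A_{n+1}$. We denote the direct limits by $\mathcal A\subset\mathcal R$. Two representations are \emph{stably equivalent} if they are joined by a path in $\mathcal A_N$ for some $N$.

Porti \cite{Porti} described the small deformations that a $\C$-irreducible representation acquires under the standard inclusion. They form a singular cone, and his main examples are projective Anosov. In this paper we consider the global question: which representations can be reached from a given one, by such inclusions and by deformations that stay projective Anosov?

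There are two topological obstructions. The first is the Stiefel--Whitney class $w_2(\rho)\in\Z/2$ of the flat bundle. The second is due to Guichard and Wienhard \cite{GW10}. The limit map $\xi_\rho\colon\partial\HH\to\mathbb{RP}^{n-1}$ defines a line bundle $L_\rho$ over $\UT(F_g)$, hence a class
$$
w_1(L_\rho)\in H^1(\UT(F_g),\Z/2)\cong(\Z/2)^{2g+1}.
$$
We prove that there is no other obstruction.

\begin{Theorem}\label{Theorem:main}
Two projective Anosov representations $\rho\in\mathcal A_n$ and $\rho'\in\mathcal A_{n'}$ are stably equivalent if and only if
$$
w_1(L_\rho)=w_1(L_{\rho'})\qquad\text{and}\qquad w_2(\rho)=w_2(\rho').
$$
All values of these invariants occur. Hence there are exactly $2^{2g+2}$ stable equivalence classes.
\end{Theorem}

\begin{table}[h!]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|cc|}
\hline
$\rho\in\mathcal A_n$ & $L_\rho$ & $w_2(\rho)$\\ \hline
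Hitchin, $n$ odd & trivial & $0$\\
Hitchin, $n=2k$ & non-trivial on the fibers & $k(g-1)$\\
not Hitchin, $n=3$ & non-trivial on the fibers & $g-1$\\
preserves a properly convex cone, $n=4$ & trivial & $0$\\ \hline
\end{tabular}
\caption{The invariants of the examples in Section~\ref{Section:examples}.}
\end{table}

The theorem also holds with parameters. Fix a point $t_0\in\partial\HH$.

\begin{Theorem}\label{Theorem:homotopy}
The map
$$
\begin{array}{rcl}
\mathcal A&\to&\mathcal R\times\mathbb{RP}^\infty\times H^1(\UT(F_g),\Z/2)\\
\rho&\mapsto&(\rho,\ \xi_\rho(t_0),\ w_1(L_\rho))
\end{array}
$$
is a weak homotopy equivalence.
\end{Theorem}

The product of the last two factors has the homotopy type of the space of all continuous maps $\UT(F_g)\to\mathbb{RP}^\infty$. So Theorem~\ref{Theorem:homotopy} is an h-principle: stably and up to homotopy, a projective Anosov representation is an arbitrary representation together with an arbitrary line bundle over $\UT(F_g)$.

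\medskip

Both families of examples in \cite{Porti} lead to open connectedness problems. Barbot \cite[Question~2]{Barbot} asked whether the Anosov representations in $\SL_3(\R)$ that are not Hitchin form a connected space. The $2^{2g}$ lifts to $\SL_2(\R)\subset\SL_3(\R)$ of a Fuchsian representation lie in different components, cf.~\cite{ST}, and the problem is whether there are other components. In $\SL_4(\R)$, the surface groups that act convex cocompactly on $\mathbb{RP}^3$ \cite{DGK,BobbFarre} are the projective counterpart of quasi-Fuchsian groups. Here one asks for an analog of the connectedness of quasi-Fuchsian space \cite{Bers}. We settle the stable version of both problems.

\begin{Corollary}\label{Corollary:applications}
Let $j\colon\Gamma\to\mathrm{PSL}_2(\R)\cong\SO_0(2,1)$ be the holonomy of $F_g$.
\begin{enumerate}[(i)]
\item Every $\rho\in\mathcal A_3$ that is not Hitchin is stably equivalent to exactly one of the lifts of $j$ to $\SL_2(\R)$.
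\item Assume that $\rho\in\mathcal A_n$ preserves a properly convex open cone, with projectivization $\Omega$. Then $\rho$ is stably equivalent to $j\in\mathcal A_3$ if and only if $\Omega/\rho(\Gamma)$ is spin. This is always the case for $n=4$.
\end{enumerate}
\end{Corollary}

Part (ii) applies for instance to the hyperbolic 4-manifolds of Gromov, Lawson, and Thurston \cite{GLT}. We point out that the dimension $N$ in our proof depends on the representations, not only on $n$ and $g$. In particular we do not answer Barbot's question inside $\SL_3(\R)$.

Topological invariants are known to separate components in situations where Anosov representations fill whole components of the variety of representations, as for maximal symplectic representations \cite{GW10}. Less is known when the Anosov locus has a boundary. Lee, Lee, and Stecker \cite{LLS} determined this locus for triangle reflection groups in $\SL_3(\R)$, and Bronstein and Davalo \cite{BD} found an unbounded slice of it in the Barbot component. Recent papers of Faraco and Rungi \cite{FR}, Brum, Carvajales, and Potrie \cite{BCP}, and Kassel and Nolte \cite{KN} give restrictions on the invariants of Anosov surface groups. Theorem~\ref{Theorem:main} goes in the converse direction, from invariants to deformations. Stable spaces of unitary representations have been studied in deformation $K$-theory, see \cite{Ramras}.

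\medskip

We now describe the proof. Its model is the theory of linear reflection groups \cite{Vinberg,DFWZ}, where the geometry is governed by the signs of the entries of a Cartan matrix, and these matrices form a convex set. We fix a filling system of closed geodesics and call their lifts \emph{walls}. Suppose that each wall carries an invariant vector $v$ and an invariant linear form $\alpha$, and that the matrix of pairings $\alpha(v')$ vanishes for nearby walls and is suitably positive for distant ones. Then one can bend, in the sense of \cite{JM}, along all walls at once by the transvections $1+T\,v\otimes\alpha$. We prove that the result is projective Anosov for every $T>0$, and that for large $T$ it dominates any prescribed compact set of representations. Positivity is a convex condition, so two representations with such data can be interpolated inside their direct sum.

A general Anosov representation has no such vectors and forms. The main step is to create them after stabilization. We use the two kinds of triangular deformation that appear in \cite{Porti}, by a row and by a column, with the trivial representation replaced by a large orthogonal one. The cocycles are the periods of Poincar\'e series of piecewise linear functions on the limit curve, in analogy with classical Eichler integrals.

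\paragraph{Organization of the paper.}
Section~\ref{Section:prelim} collects the known results that we use. In Section~\ref{Section:bending} we define positive wall systems and prove that bending along them is Anosov. In Section~\ref{Section:existence} we show that they exist after stabilization. The two theorems are proved in Section~\ref{Section:proof}, and the corollary in Section~\ref{Section:examples}.

\section{Preliminaries on representations of surface groups}\label{Section:prelim}

We write $F_g=\HH/\Gamma$ and fix $o\in\HH$. A non-trivial $\gamma\in\Gamma$ has translation length $\ell(\gamma)$, and attracting and repelling points $\gamma^\pm\in\partial\HH$. Representations are real, finite dimensional, and take values in the group $\SL^\pm$ of matrices of determinant $\pm1$. A \emph{family} is a continuous map from a compact metric space $X$ to the representations on a fixed vector space. The letters $c$ and $C$ denote positive constants that may change from line to line.

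\subsection{Projective Anosov representations}

Let $\lambda_1\geq\lambda_2\geq\cdots$ denote the logarithms of the moduli of the eigenvalues of a matrix.

\begin{Definition}
A representation $\rho\colon\Gamma\to\SL^\pm(V)$ is \emph{projective Anosov}, or \emph{Anosov} for short, if there is $c>0$ such that
$(\lambda_1-\lambda_2)(\rho(\gamma))\geq c\,\ell(\gamma)$ for all $\gamma\neq1$.
\end{Definition}

This is equivalent to the original definition of \cite{Labourie,GW12}, by a theorem of Kassel and Potrie \cite[Proposition~1.2]{KP} combined with \cite{KLP,BPS}.

For any representation $\rho$ on $V$ we choose Euclidean norms $|\cdot|_z$ on $V$, continuous in $z\in\HH$, such that $|\rho(\gamma)w|_{\gamma z}=|w|_z$. For a family, we take them continuous in the parameter too. The dual norms are denoted in the same way. Set
$$
\|y,z\|=\max_{w\neq0}\ |w|_y/|w|_z .
$$
This number is bounded above in terms of $d(y,z)$. It has a positive lower bound, because $|\det\rho|=1$.

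\begin{Theorem}[\cite{Labourie,GW12}]\label{Theorem:limit}
An Anosov representation $\rho$ has continuous equivariant limit maps $\xi\colon\partial\HH\to\mathbb P(V)$ and $\xi^*\colon\partial\HH\to\mathbb P(V^*)$ such that:
\begin{enumerate}[(i)]
\item $\xi(\gamma^+)$ is the attracting eigenline of $\rho(\gamma)$, and $\xi^*(s)$ vanishes on $\xi(t)$ if and only if $s=t$.
\item If $y,z$ lie in this order on the geodesic from $s$ to $t$, then for non-zero $p\in\xi(t)$ and $w\in\ker\xi^*(s)$,
$$
|w|_y/|w|_z\leq Ce^{-c\,d(y,z)}\,|p|_y/|p|_z .
$$
\item The dual $\rho^*$ is Anosov, with the roles of $\xi$ and $\xi^*$ exchanged.
\item The Anosov condition is open, the limit maps are continuous in $\rho$, and the constants in (ii) are uniform in a family.
\end{enumerate}
\end{Theorem}

By compactness of $\UT(F_g)$, the angle between $\xi(t)$ and $\ker\xi^*(s)$ for $|\cdot|_y$ is bounded below when $y$ lies on the geodesic from $s$ to $t$. Together with $|\det\rho|=1$, this gives, in the situation of (ii),
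\begin{equation}\label{eqn:contraction}
\|y,z\|\leq C\,|p|_y/|p|_z
\qquad\text{and}\qquad
|p|_z\leq Ce^{-c\,d(y,z)}|p|_y .
\end{equation}
The fiber of $L_\rho$ over a unit vector of $\HH$ is $\xi(t)$, where $t$ is its forward endpoint. The isomorphism class of $L_\rho$ is unchanged by Anosov deformations and by the standard inclusion.

We say that $\rho$ \emph{dominates} $\sigma$ if $\lambda_1(\rho(\gamma))-\lambda_1(\sigma(\gamma))\geq c\,\ell(\gamma)$ for some $c>0$ and all $\gamma\ne 1$. An Anosov representation dominates every orthogonal one.

\begin{Lemma}\label{Lemma:triangular}
Let $E$ be a block triangular representation with two diagonal blocks $\rho$ and $\sigma$, where $\rho$ is Anosov and dominates $\sigma$. Then $E$ is Anosov. If $\rho$ is a subrepresentation, then $\xi_E=\xi_\rho$. If $\rho$ is a quotient, then $\xi_E$ is the unique continuous equivariant lift of $\xi_\rho$. In both cases $L_E\cong L_\rho$ canonically.
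\end{Lemma}

\begin{proof}
The eigenvalues of $E$ are those of its blocks, so $E$ is Anosov. The assertions on limit maps hold at the points $\gamma^+$, which are dense. In the second case, the set of $t$ such that $\xi_E(t)$ projects to zero is closed, invariant and proper, so it is empty.
\end{proof}

\subsection{Components, extensions, and separability}

\begin{Theorem}\label{Theorem:components}
\begin{enumerate}[(i)]
\item \cite{Hitchin} For odd $n\geq3$, the complement of the Hitchin component in $\mathcal R_n$ has two path components, distinguished by $w_2$.
\item \cite{HoLiu} For $n\geq3$, $\hom(\Gamma,\SO(n))$ has two path components, distinguished by $w_2$.
\end{enumerate}
\end{Theorem}

Hitchin representations are irreducible \cite[Lemma~10.1]{Labourie}. Hence $w_2$ identifies $\pi_0(\mathcal R)$ with $\Z/2$.

Given representations $M$ and $U$, we call $\mathsf c\colon\Gamma\to\mathrm{Hom}(U,M)$ a \emph{cocycle} if $\left(\begin{smallmatrix}M&\mathsf c\\0&U\end{smallmatrix}\right)$ is a representation. The following lemma needs no hypothesis on determinants.

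\begin{Lemma}\label{Lemma:free}
Let $\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid\prod[a_i,b_i]\rangle$. Assume that $M(a_2)$ and $U(a_2)$ have no common complex eigenvalue. Then any values on the generators other than $b_2$ extend to a unique cocycle. It depends continuously on these values and on $M$.
\end{Lemma}

\begin{proof}
The map $\mathsf c\,U^{-1}$ must be a crossed homomorphism with values in the $\Gamma$-module $\mathrm{Hom}(U,M)$. The relator imposes one linear equation on its values on the generators. The coefficient of the value on $b_2$ is the Fox derivative $[a_1,b_1]\,a_2(1-b_2a_2^{-1}b_2^{-1})$. It is invertible, because $a_2$ has no non-zero fixed vector in $\mathrm{Hom}(U,M)$.
\end{proof}

Every element of $\Gamma$ represented by a non-separating simple closed curve is the generator $a_1$ of such a presentation.

\begin{Theorem}[\cite{Scott,Niblo}]\label{Theorem:separable}
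For $\gamma,\gamma',\eta\in\Gamma$, the subgroup $\langle\gamma\rangle$ and the double coset $\langle\gamma\rangle\eta\langle\gamma'\rangle$ are closed in the profinite topology of $\Gamma$.
\end{Theorem}

\section{Bending along a filling system of walls}\label{Section:bending}

\subsection{Walls and signs}

Choose a chain of $2g$ simple closed geodesics in $F_g$: consecutive curves meet once, and the other pairs are disjoint. They are non-separating, they form a basis of $H_1(F_g,\Z)$, and their complement is a disc. Let $\gamma_1,\dots,\gamma_{2g}\in\Gamma$ represent them. Their lifts to $\HH$ are the \emph{walls}. We assume that $o$ lies on no wall.

A \emph{half-plane} $h$ is a side of a wall $\partial h$. The other side is $\bar h$, and $I_h\subset\partial\HH$ is the open arc at infinity of $h$. We write $d(h,k)$ for the distance between the walls $\partial h$ and $\partial k$.

\begin{Lemma}\label{Lemma:steep}
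Given $D\geq1$, there exist $\theta,R,\Lambda>0$ with the following properties. Let $A$ be any geodesic, and call a wall \emph{steep} if it crosses $A$ at an angle at least $\theta$.
\begin{enumerate}[(i)]
\item Let $H$ be a steep wall that crosses $A$ at $z$, and let $H'$ be a wall that meets $A$. If $d(H,H')\leq D$, then $d(z,H')\leq R$. If $d(H,H')>D$, then the point of $H$ closest to $H'$ is within distance $R$ of $z$.
\item A segment of $A$ of length $l$ crosses at least $l/\Lambda-1$ steep walls at pairwise distance greater than $D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The walls cut $\HH$ into compact polygons, so every geodesic ray crosses a wall transversally. By compactness of $\UT(F_g)$, there are $\theta$ and $\Lambda_0$ such that every segment of length $\Lambda_0$ crosses a wall at an angle at least $\theta$.

For (i), take $a\in H'\cap A$. Suppose that $b\in H$ and $b'\in H'$ satisfy $d(b,b')\leq D$. The angle bound at $z$ implies that $[a,b]$ passes at bounded distance from $z$. So does $[a,b']\subset H'$, which is $D$-close to $[a,b]$. Suppose now that $d(H,H')>D\geq1$. The orthogonal projections of $H'$ and of $A$ to $H$ have bounded diameter, and both contain the projection of $a$. The first contains the point closest to $H'$ and the second contains $z$.

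By (i), two steep walls at distance at most $D$ cross $A$ at points a bounded distance apart. This gives (ii).
\end{proof}

In this section and the next we fix a real line bundle $L$ over $\UT(F_g)$, and we assume that
\begin{equation}\label{eqn:trivial}
L\text{ is trivial along the closed orbits of }\gamma_1,\dots,\gamma_{2g}.
\end{equation}
Let $\UT_h\cong\HH\times I_h$ be the set of unit vectors with forward endpoint in $I_h$. It is contractible, so the lift of $L$ has two orientations over it. The normal and tangent lifts of a closed geodesic are homotopic, so by \eqref{eqn:trivial} the stabilizer of $h$ preserves both orientations. We choose an orientation $\mathsf o_h$ for every $h$, in a $\Gamma$-invariant way. For $k\subset h$, set $\epsilon(h,k)=1$ if $\mathsf o_h$ restricts to $\mathsf o_k$, and $\epsilon(h,k)=-1$ otherwise.

\subsection{Positive wall systems}

Let $E$ be a representation, not necessarily Anosov. We use the same letter for its vector space.

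\begin{Definition}
A \emph{positive wall system of range} $D\geq1$ for $E$ assigns to each half-plane $h$ a vector $v_h\in E$ and a form $\alpha_h\in E^*$, so that:
\begin{itemize}
\item[(W1)] The assignment is $\Gamma$-equivariant, $\alpha_{\bar h}=\alpha_h$, and $v_{\bar h}=-v_h$.
\item[(W2)] $\alpha_h(v_k)=0$ whenever $d(h,k)\leq D$.
\item[(W3)] There is $c>0$ such that, whenever $k\subset h$ and $d(h,k)>D$,
$$
\epsilon(h,k)\,\alpha_h(v_k)\geq c\,\|y,z\|,
$$
where $y\in\partial h$ and $z\in\partial k$ are the feet of the common perpendicular.
\end{itemize}
For a family, we require $v_h$ and $\alpha_h$ to be continuous in the parameter, and $c$ to be uniform.
\end{Definition}

Let $N_h=v_h\otimes\alpha_h$ be the endomorphism $w\mapsto\alpha_h(w)v_h$, and fix $T\in\R$. If a generic path from $y$ to $z$ enters successively the half-planes $h_1,\dots,h_r$, set
$$
B(y,z)=(1+TN_{h_1})\cdots(1+TN_{h_r}).
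$$
By (W2), $N_hN_k=0$ when the walls meet or coincide. So the factors of crossing walls commute, and the factors of $h$ and $\bar h$ are inverse to each other. Therefore $B(y,z)$ does not depend on the path. By equivariance,
$$
E_T(\gamma)=B(o,\gamma o)\,E(\gamma)
$$
is a representation, the \emph{bending} of $E$. It has the same determinant as $E_0=E$. Changing $o$ changes $E_T$ by conjugation.

\subsection{Bending is Anosov}

\begin{Theorem}\label{Theorem:bending}
If $E$ has a positive wall system, then $E_T$ is Anosov for every $T>0$. Furthermore there is $c_0>0$, uniform in a family, such that for $T\geq1/c_0$ and $\gamma\neq1$,
$$
\lambda_1(E_T(\gamma))\geq\Lambda^{-1}\log(c_0T)\,\ell(\gamma).
$$
\end{Theorem}

\begin{proof}
We expand the matrix coefficients of $E_T(\gamma^n)$ as sums over chains of walls. The $2\times2$ minors then involve only pairs of disjoint chains, and we show that such pairs are exponentially rare.

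Fix $T>0$ and $\gamma\neq1$, with axis $A$ oriented towards $\gamma^+$. Constants may depend on $T$ but not on $n$. Only those written $C_\gamma$ may depend on $\gamma$.

\smallskip
\emph{Step 1. The walls along the axis.}
Let $(h_j)_{j\in\Z}$ be the half-planes that $A$ enters transversally, in order. Walls that cross $A$ at the same point are ordered $\gamma$-invariantly. If $i<j$ and the two walls are disjoint, then $h_j\subset h_i$. All the sets $\UT_{h_j}$ contain a given unit vector tangent to $A$. Comparing orientations at this vector gives signs $\epsilon_j$ with $\epsilon(h_i,h_j)=\epsilon_i\epsilon_j$. Put
$$
v_j=\epsilon_jv_{h_j},\qquad\alpha_j=\epsilon_j\alpha_{h_j},\qquad K_{ij}=\alpha_i(v_j).
$$
Then $N_{h_j}=v_j\otimes\alpha_j$, and $K_{ij}\geq0$ for $i<j$. If in addition $d(h_i,h_j)>D$, then $K_{ij}\geq c_0$, where $c_0$ is the constant of (W3) times the lower bound of $\|y,z\|$.

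Suppose that the wall of index $m$ is steep and crosses $A$ at $z_m$. Let $\mathcal N(m)=\{j\mid d(h_j,h_m)\leq D\}$. By Lemma~\ref{Lemma:steep}(i), the walls in $\mathcal N(m)$ pass within distance $R$ of $z_m$. By local finiteness and equivariance,
\begin{equation}\label{eqn:near}
|\mathcal N(m)|\leq C,\qquad\text{and}\qquad|v_j|_{z_m},\ |\alpha_j|_{z_m}\leq C\quad\text{for }j\in\mathcal N(m).
\end{equation}
In the notation of (W3) we have $|\alpha_h|_z\leq C\|y,z\|$ and $|v_k|_y\leq C\|y,z\|$. So (W3) and Lemma~\ref{Lemma:steep}(i) give, for $i<m<k$ with $i,k\notin\mathcal N(m)$,
\begin{equation}\label{eqn:far}
K_{im}\geq c\,|\alpha_i|_{z_m}\qquad\text{and}\qquad K_{mk}\geq c\,|v_k|_{z_m}.
\end{equation}

Choose $y\in A$ on none of the walls $\partial h_j$. Number the half-planes so that $[y,\gamma^ny]$ enters $h_1,\dots,h_l$, and set
$$
B=\prod_{j=1}^l(1+T\,v_j\otimes\alpha_j).
$$
Then $BE(\gamma^n)=M^n$ for a fixed conjugate $M$ of $E_T(\gamma)$. (If $A$ is a wall, push it slightly to one side.) By Lemma~\ref{Lemma:steep}(ii) there is a set $G\subset\{1,\dots,l\}$ of steep walls at pairwise distance greater than $D$, with
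$$
|G|\geq n\,\ell(\gamma)/\Lambda-1.
$$

We also need two end walls. Fix a steep wall $\partial h_{m_0}$. For $r$ large and independent of $n$, the half-planes $h_-=\gamma^{-r}h_{m_0}$ and $h_+=\gamma^{n+r}h_{m_0}$ satisfy $\mathcal N(-)\subset\{j<1\}$ and $\mathcal N(+)\subset\{j>l\}$. Here $\pm$ stand for their indices. The distances $d(z_-,y)$ and $d(z_+,\gamma^ny)$ do not depend on $n$.

\smallskip
\emph{Step 2. Minors and disjoint chains.}
A \emph{chain} is a subset $\sigma=\{j_1<\dots<j_p\}$ of $\{1,\dots,l\}$. Its weight is
$$
w(\sigma)=T^pK_{-j_1}K_{j_1j_2}\cdots K_{j_p+}\geq0,\qquad w(\emptyset)=K_{-+}.
$$
Set
$$
Z=\sum_\sigma w(\sigma)=\alpha_-(Bv_+),\qquad
Y_J=\sum_{\sigma\cap\sigma'=J}w(\sigma)w(\sigma').
$$
We use operator norms for $|\cdot|_y$. Since $E(\gamma^n)$ is an isometry from $|\cdot|_y$ to $|\cdot|_{\gamma^ny}$,
\begin{equation}\label{eqn:Z}
Z\leq C_\gamma\|M^n\|.
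\end{equation}

Take forms $a,a'$ of norm at most one for $|\cdot|_y$, and vectors $b,b'$ of norm at most one for $|\cdot|_{\gamma^ny}$. Expand both products in
$$
a(Bb)\,a'(Bb')-a(Bb')\,a'(Bb)
$$
as sums over pairs of chains. For two chains that meet, exchange their tails after the first common element, as in \cite{KM}. This matches the terms of the first product with equal terms of the second, so only disjoint pairs remain. By \eqref{eqn:far} for the two end walls, and by (W3) and Lemma~\ref{Lemma:steep}(i) for the pair $h_-,h_+$,
$$
|a(v_j)|\leq C_\gamma K_{-j},\qquad|\alpha_j(b)|\leq C_\gamma K_{j+},\qquad|a(b)|\leq C_\gamma K_{-+}.
$$
The same bounds hold for $a'$ and $b'$. Hence
\begin{equation}\label{eqn:minor}
\|{\wedge^2}M^n\|\leq C_\gamma Y_\emptyset .
\end{equation}

\smallskip
\emph{Step 3. Inserting a steep wall.}
For $m\in G$ and a chain $\sigma$, let $\sigma^m=(\sigma\setminus\mathcal N(m))\cup\{m\}$. We claim that
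\begin{equation}\label{eqn:insert}
w(\sigma^m)\geq c\,w(\sigma).
\end{equation}
We may assume $w(\sigma)>0$, so that the half-planes of $\sigma\cup\{\pm\}$ are nested. Let $i$ be the last element of $(\sigma\cup\{\pm\})\setminus\mathcal N(m)$ before $m$, and $k$ the first one after $m$. A wall of $\sigma$ before $i$ is separated from $\partial h_m$ by $\partial h_i$, so it is not in $\mathcal N(m)$. The same holds after $k$. Thus $\sigma$ and $\sigma^m$ differ only between $i$ and $k$, where all the elements of $\sigma$ lie in $\mathcal N(m)$. By \eqref{eqn:near}, the factor of $w(\sigma)$ from $i$ to $k$ is at most $C|\alpha_i|_{z_m}|v_k|_{z_m}$. In $w(\sigma^m)$ this factor is replaced by $TK_{im}K_{mk}$. So \eqref{eqn:far} proves the claim.

\smallskip
\emph{Step 4. Conclusion.}
Let $J\subset G$ and $m\in G\setminus J$. If $\sigma\cap\sigma'=J$, then $\sigma^m\cap\sigma'^m=J\cup\{m\}$, because $J$ is disjoint from $\mathcal N(m)$. The map $\sigma\mapsto\sigma^m$ is at most $2^{|\mathcal N(m)|}$-to-one. So \eqref{eqn:insert} gives $Y_{J\cup\{m\}}\geq\kappa Y_J$, for some $\kappa>0$ independent of $\gamma$ and $n$. Summing over the subsets of $G$,
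$$
Z^2\geq\sum_{J\subset G}Y_J\geq(1+\kappa)^{|G|}\,Y_\emptyset .
$$
With \eqref{eqn:Z} and \eqref{eqn:minor}, this yields $\|{\wedge^2}M^n\|\leq C_\gamma(1+\kappa)^{-|G|}\|M^n\|^2$. Take logarithms, divide by $n$, and let $n\to\infty$:
$$
(\lambda_1-\lambda_2)(E_T(\gamma))\geq\Lambda^{-1}\log(1+\kappa)\,\ell(\gamma).
$$
So $E_T$ is Anosov. The last assertion follows in the same way from \eqref{eqn:Z} and $Z\geq w(G)\geq c_0(c_0T)^{|G|}$.
\end{proof}

\section{Existence of positive wall systems}\label{Section:existence}

A family $(\rho_x)_{x\in X}$ of Anosov representations defines a line bundle over $X\times\UT(F_g)$. The family has \emph{type} $L$ if we are given an isomorphism of this bundle with the pullback of $L$. Then $\mathsf o_h$ orients the limit lines $\xi_x(t)$ for $t\in I_h$. This section is devoted to the following result.

\begin{Proposition}\label{Proposition:existence}
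Let $(\rho_x)$ be a family of type $L$. For every sufficiently large $D$ there is a family $(E_x)$ with a positive wall system of range $D$, such that $E_x$ is block triangular for a fixed decomposition, and its diagonal blocks are $\rho_x$ and orthogonal representations independent of $x$.
\end{Proposition}

\subsection{Splines on the limit curve}

In this subsection and the next, $\rho$ is a single Anosov representation on $V$. Let $\mathcal C$ be the space of continuous functions on $\bigcup_t\xi(t)\subset V$ that are linear on each line $\xi(t)$. The group acts by $(\eta f)(p)=f(\rho(\eta)^{-1}p)$. For $z\in\HH$ and $I\subset\partial\HH$, set
$$
|f|_{z,I}=\sup\{|f(p)|/|p|_z\ :\ 0\neq p\in\xi(t),\ t\in I\}.
$$
With the norm $\|f\|=|f|_{o,\partial\HH}$, the space $\mathcal C$ is a Banach space. Let $P\subset\mathcal C$ be the span of the restrictions of the forms in all the lines $\xi^*(s)$. It is finite dimensional and $\Gamma$-invariant. We do not distinguish these forms from their restrictions.

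Any finite subset of $\partial\HH$ can be moved by $\Gamma$ into a given open arc $I$. Since $P$ is finite dimensional, this has two consequences. The lines $\xi^*(s)$ with $s\in I$ span $P$, and $|\cdot|_{z,I}$ is a norm on $P$.

\begin{Definition}
A \emph{spline} is an element $f\in\mathcal C$ with finitely many break points $s_i\in\partial\HH$, such that $f$ agrees with an element of $P$ over each complementary arc, and the two elements of $P$ adjacent to $s_i$ differ by a form in $\xi^*(s_i)$.
\end{Definition}

Continuity at $s_i$ is automatic, because $\xi^*(s_i)$ vanishes on $\xi(s_i)$.

\begin{Lemma}\label{Lemma:dense}
Let $f\in\mathcal C$, and let $O\subset\partial\HH$ be a neighborhood of its support. Then $f$ is a limit in $\mathcal C$ of splines supported in $O$.
\end{Lemma}

\begin{proof}
We claim that there is $C$ such that, for every short closed arc $I$ and every $\phi\in P$, one can write
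\begin{equation}\label{eqn:decompose}
\phi=\sum q_i,\qquad q_i\in\xi^*(s_i),\quad s_i\in\mathrm{int}(I),\qquad\sum|q_i|_{o,I}\leq C\,|\phi|_{o,I}.
\end{equation}
Consider the pairs $(z,I)$ such that $I$ has visual angle $\pi/2$ from $z$. For such a pair, a basis of $P$ taken from the lines $\xi^*(s)$, $s\in\mathrm{int}(I)$, gives \eqref{eqn:decompose} with $|\cdot|_{z,I}$ in place of $|\cdot|_{o,I}$. The same basis works for nearby pairs, and $\Gamma$ acts cocompactly on the pairs. So the constant is uniform.

Given a short arc $I$, take such a point $z$ on the ray from $o$ to the midpoint of $I$. Let $s$ be the endpoint of the opposite ray, and $0\neq q\in\xi^*(s)$. The visual distance from $s$ to $I$ is at least $\pi/2$, both from $o$ and from $z$. By transversality and cocompactness, for $p\in\xi(t)$ and $t\in I$ the number $|q(p)|$ is comparable both to $|q|_o|p|_o$ and to $|q|_z|p|_z$. Thus $|\cdot|_{o,I}$ and $|\cdot|_{z,I}$ are proportional up to a uniformly bounded factor. This proves the claim.

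Fix $\varepsilon>0$. For each $t$, some element of $P$ agrees with $f$ on $\xi(t)$. So any fine enough subdivision of the circle into consecutive arcs $I_k$ admits $\phi_k\in P$ with $|f-\phi_k|_{o,I_k\cup I_{k+1}}\leq\varepsilon$. We take $\phi_k=0$ when $f$ vanishes over $I_k\cup I_{k+1}$. Decompose $\phi_k-\phi_{k-1}=\sum q_i$ as in \eqref{eqn:decompose} for the arc $I_k$. Over $t\in I_k$, define the spline to be
$$
\phi_{k-1}+\sum_{s_i<t}q_i .
$$
Its distance to $f$ is at most $(1+2C)\varepsilon$. It is supported in $O$ if the subdivision is fine.
\end{proof}

\subsection{Poincar\'e series}

Let $f$ be a spline. The rays from $o$ to its break points cut $\HH$ into sectors, and each sector carries the element of $P$ of its arc. For $\eta\in\Gamma$, let $\Phi(\eta)\in P$ be the element carried by a closed sector that contains $\eta o$. Define
$$
f_\eta=\eta\big(f-\Phi(\eta^{-1})\big)\in\eta f+P .
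$$

\begin{Lemma}\label{Lemma:series}
The series $\sum_{\eta\in\Gamma}|f_\eta(p)|$ converges uniformly on the set of $p\in\bigcup_t\xi(t)$ with $|p|_o=1$.
\end{Lemma}

\begin{proof}
Fix a finite symmetric generating set $\Sigma$ of $\Gamma$. For $\sigma\in\Sigma$, put
$$
d\Phi(\eta,\sigma)=\eta^{-1}\big(\Phi(\eta\sigma)-\Phi(\eta)\big).
$$
Apart from finitely many $\eta$, this vanishes unless $[\eta o,\eta\sigma o]$ meets the ray to a break point $s_i$. In that case it is zero or $\pm\eta^{-1}q_i$, where $q_i\in\xi^*(s_i)$ is the jump of $f$. By \eqref{eqn:contraction} for $\rho^*$,
$$
\|\eta^{-1}q_i\|\leq|q_i|_{\eta o}\leq Ce^{-c\,d(o,\eta o)}.
$$
The orbit points near finitely many rays have linear growth. Hence $\sum_{\eta,\sigma}\|d\Phi(\eta,\sigma)\|<\infty$.

Let $p\in\xi(t)$ with $|p|_o=1$. Take a geodesic ray $(\eta_k)$ from $1$ to $t$ in the Cayley graph, with $\eta_{k+1}=\eta_k\sigma_k$. For fixed $\eta$ and large $k$, the form $\Phi(\eta^{-1}\eta_k)$ agrees with $f$ on $\xi(\eta^{-1}t)$. So there is a telescoping sum
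$$
f_\eta(p)=\sum_{k\geq0}d\Phi(\eta^{-1}\eta_k,\sigma_k)\big(\rho(\eta_k)^{-1}p\big).
$$
By \eqref{eqn:contraction} and the Morse lemma, $|\rho(\eta_k)^{-1}p|_o=|p|_{\eta_ko}\leq Ce^{-ck}$. Writing $|\eta|$ for the word length, we obtain
$$
\sum_{|\eta|\geq r}|f_\eta(p)|\leq C\sum_{k\geq0}e^{-ck}\sum_{|\eta|\geq r-k,\ \sigma\in\Sigma}\|d\Phi(\eta,\sigma)\| .
$$
The right hand side does not depend on $p$, and it tends to zero as $r\to\infty$.
\end{proof}

\begin{Lemma}\label{Lemma:Eichler}
Let $\gamma\neq1$. Assume that the lines $\xi(t)$, $t\neq\gamma^\pm$, are oriented in a continuous and $\gamma$-invariant way. Let $\chi\colon\Gamma\to\mathrm U(1)$ be a character with $\chi(\gamma)=1$. Then there exist a finite index subgroup $\Delta\subset\Gamma$ containing $\gamma$, and $F\in\mathcal C\otimes\C$, such that:
\begin{enumerate}[(i)]
\item $\delta F-\chi(\delta)F\in P\otimes\C$ for every $\delta\in\Delta$;
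\item $\gamma F=F$;
\item $\operatorname{Re}F$ is positive on the positive vectors of $\xi(t)$, for all $t\neq\gamma^\pm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For any subgroup $\Delta$ and any spline $f$, Lemma~\ref{Lemma:series} defines
$$
\Theta_\Delta f=\sum_{\eta\in\Delta}\chi(\eta)^{-1}f_\eta\in\mathcal C\otimes\C .
$$
It satisfies (i), because $\delta f_\eta-f_{\delta\eta}\in P$ and $P$ is closed. By Theorem~\ref{Theorem:separable}, there is a decreasing sequence of finite index subgroups $\Delta_n$ with intersection $\Delta_\infty=\langle\gamma\rangle$. By Lemma~\ref{Lemma:series}, $\Theta_{\Delta_n}f\to\Theta_{\Delta_\infty}f$.

We first solve the problem for $\Delta_\infty$. The group $\langle\gamma\rangle$ acts properly and cocompactly on $\partial\HH\setminus\{\gamma^\pm\}$. Take an element of $\mathcal C$ with compact support in this set, non-negative on positive vectors, and positive over a compact fundamental set. Let $f^0$ be a close approximation by a spline, supported in a fixed compact subset of $\partial\HH\setminus\{\gamma^\pm\}$ (Lemma~\ref{Lemma:dense}). Then $F_\infty=\sum_{k\in\Z}\gamma^kf^0$ satisfies (ii) and (iii). For $f^0$ we have $\Phi(\gamma^k)=0$ when $|k|$ is large, so $F_\infty\in\Theta_{\Delta_\infty}f^0+P$.

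To keep (ii) when passing to $\Delta_n$, we need correction terms. Let $\phi^1,\dots,\phi^r$ be a basis of $P$. The lines $\xi^*(s)$ over any arc span $P$, so there is a spline $f^i$ equal to $\phi^i$ near $\gamma^-$ and to $0$ near $\gamma^+$. For this spline,
$$
(\gamma-1)\Theta_{\Delta_\infty}f^i=\sum_{k\in\Z}\gamma^{k+1}\big(\Phi(\gamma^{-k-1})-\Phi(\gamma^{-k})\big)\equiv\phi^i\mod(\gamma-1)P,
$$
where the sum is finite. For $n\leq\infty$, define a linear map
$$
\Psi_n\colon\C^{r+1}\oplus(P\otimes\C)\to\mathcal C\otimes\C,\qquad
\Psi_n(\mu,\phi)=\phi+\sum_{i=0}^r\mu_i\,\Theta_{\Delta_n}f^i .
$$
The maps $(\gamma-1)\Psi_n$ take values in $P\otimes\C$ and converge to $(\gamma-1)\Psi_\infty$, which is surjective by the previous formula. Hence their kernels converge to its kernel. Write $F_\infty=\Psi_\infty(w_\infty)$, and choose $w_n\to w_\infty$ in the kernel of $(\gamma-1)\Psi_n$. Then $F=\Psi_n(w_n)$ satisfies (i) and (ii). For large $n$ it satisfies (iii) over a compact fundamental set, hence everywhere.
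\end{proof}

\subsection{Triangular deformations}

We now turn the function $F$ into an invariant linear form on a larger representation. Let $\gamma$ be one of the $\gamma_i$, and fix a presentation as in Lemma~\ref{Lemma:free} with $a_1=\gamma$. A character $\chi\colon\Gamma\to\mathrm U(1)$ with $\chi(\gamma)=1$ is \emph{generic} for $\rho$ if:
\begin{itemize}
\item no eigenvalue of $\rho(a_2)$ is the product of $\chi(a_2)^{\pm1}$ and a root of unity;
\item $\chi(\gamma_j)$ is not a root of unity for $\gamma_j\neq\gamma$.
\end{itemize}
Generic characters exist, because $a_2$ and these $\gamma_j$ are non-zero in the free abelian group $H_1(F_g,\Z)/\langle\gamma\rangle$.

\begin{Lemma}\label{Lemma:local}
Let $(\rho_x)$ be a family of Anosov representations on $V$. Assume that the lines $\xi_x(t)$, $t\neq\gamma^\pm$, are oriented $\gamma$-invariantly and continuously in $(x,t)$. Let $\chi$ be generic for $\rho_{x_0}$. Then there exist an orthogonal representation $U=\C[\Gamma/\Delta]\otimes\chi$, with $\Delta$ of finite index, a non-zero $\gamma$-invariant vector $u\in U$, and representations
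$$
\begin{pmatrix}\rho_x^*&\mathsf c_x\\0&U\end{pmatrix}\quad\text{on }V^*\oplus U,
$$
defined and continuous for $x$ near $x_0$, such that:
\begin{enumerate}[(i)]
\item $\mathsf c_x(\gamma)u=0$, so $u$ is $\gamma$-invariant in $V^*\oplus U$;
\item as a linear form on the dual representation $(V^*\oplus U)^*$, the vector $u$ is positive on the positive vectors of the limit lines over $t\neq\gamma^\pm$.
\end{enumerate}
\end{Lemma}

Here $U$ is viewed as a real representation. In (ii), $\rho_x$ is a quotient of $(V^*\oplus U)^*$, and the limit lines are identified with $\xi_x(t)$ by Lemma~\ref{Lemma:triangular}.

\begin{proof}
Apply Lemma~\ref{Lemma:Eichler} to $\rho_{x_0}$, and let $u\in U$ be the basis vector of the coset $\Delta$. Let $\bar P\supset P$ be the image of $V^*$ in $\mathcal C$. By (i) of that lemma, there is an equivariant $\R$-linear map $U\to\mathcal C/\bar P$ that sends $\zeta\,\eta u$ to $\operatorname{Re}(\zeta\,\eta F)$, for $\zeta\in\C$ and $\eta\in\Gamma$. Lift it to a linear map $\iota\colon U\to\mathcal C$ with $\iota(u)=\operatorname{Re}F$. Then
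$$
\bar{\mathsf c}(\eta)=\eta\circ\iota-\iota\circ U(\eta)
$$
is a cocycle with values in $\mathrm{Hom}(U,\bar P)$, and $\bar{\mathsf c}(\gamma)u=0$.

The eigenvalues of $U(\eta)$ are products of $\chi(\eta)^{\pm1}$ and roots of unity. So Lemma~\ref{Lemma:free} applies to $U$ and $\bar P$, and to $U$ and $\rho_x^*$ for $x$ near $x_0$. Lift the values of $\bar{\mathsf c}$ on the generators other than $b_2$ to $\mathrm{Hom}(U,V^*)$, so that the value on $\gamma$ still kills $u$. Let $\mathsf c_x$ be the cocycle for $\rho_x^*$ with these values. Then (i) holds.

By uniqueness, $\mathsf c_{x_0}$ projects to $\bar{\mathsf c}$. Hence for $x=x_0$ the map $J\colon V^*\oplus U\to\mathcal C$, given by restriction on $V^*$ and by $\iota$ on $U$, is equivariant. Sending $p\in\xi(t)$ to the form $w\mapsto J(w)(p)$ defines a continuous equivariant lift of $\xi$. By Lemma~\ref{Lemma:triangular}, it is the limit map. The value of $u$ on the lift of $p$ is $\operatorname{Re}F(p)$, which proves (ii) at $x_0$. By $\gamma$-invariance, (ii) needs to be checked only on a compact set of $t$. So it persists near $x_0$.
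\end{proof}

\subsection{Proof of Proposition~\ref{Proposition:existence}}

We first construct a triangular family $E'$, with $(v_h,\alpha_h)$ satisfying (W1) and the following sign condition:
\begin{itemize}
\item[(S)] Let $t\in I_h$ and $s\in I_{\bar h}$. If $p\in\xi(t)$ is positive for $\mathsf o_h$, and $q\in\xi^*(s)$ satisfies $q(p)=1$, then $\alpha_h(p)>0$ and $q(v_h)>0$.
\end{itemize}
Then we add a permutation representation to obtain (W2) and (W3). Let $k_i$ be one side of the axis of $\gamma_i$.

\smallskip
\emph{Step 1. The forms.}
For each $i$, orient the limit lines by $\mathsf o_{k_i}$ over $I_{k_i}$ and by $\mathsf o_{\bar k_i}$ over $I_{\bar k_i}$. Cover $X$ by finitely many neighborhoods given by Lemma~\ref{Lemma:local} for $\gamma_i$, with data $(U_{i\nu},u_{i\nu},\mathsf c^{i\nu})$. Take a subordinate partition of unity $(\psi_{i\nu})_\nu$. The cocycles $\psi_{i\nu}(x)\,\mathsf c^{i\nu}_x$ are defined for all $x\in X$. Together they give a family of representations on $V^*\oplus\bigoplus_{i,\nu}U_{i\nu}$.

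Let $\rho'_x$ be the dual family, on the dual space $V'$. It has a fixed orthogonal subrepresentation $U=\bigoplus U_{i\nu}^*$, with quotient $\rho_x$. Multiplying a cocycle by $\psi_{i\nu}(x)$ multiplies the $U_{i\nu}^*$-component of the lifted limit vectors by the same number. Therefore
$$
\alpha_i=\sum_\nu u_{i\nu}\in V'^*
$$
is $\gamma_i$-invariant, and positive on the positive limit vectors over $I_{k_i}\cup I_{\bar k_i}$. It does not depend on $x$, and there is $e_i\in U$ with $\alpha_i(e_i)=1$.

\smallskip
\emph{Step 2. The vectors.}
Orient the lines $\xi^*(s)$ of $\rho'_x$ as follows. For $s\in I_{\bar k_i}$, the positive forms are those that are positive on the positive limit vectors over $I_{k_i}$. For $s\in I_{k_i}$, they are those that are \emph{negative} on the positive limit vectors over $I_{\bar k_i}$. This is well defined by transversality.

Apply the construction of Step~1 to the family $\rho'^*_x$ with these orientations. Before dualizing, it gives a family $E'_x$ on $V'\oplus\bigoplus U'_{i\nu}$, with subrepresentation $\rho'_x$. We write $\mathsf c'^{\,i\nu}_x$ for its cocycles, including the factors of the partition of unity. The vector $v_i=\sum_\nu u'_{i\nu}$ is $\gamma_i$-invariant, and the positive forms in $\xi^*_{E'}(s)$ are positive on it.

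We must extend $\alpha_i$ to a $\gamma_i$-invariant form on $E'$. Its restriction $\beta$ to a summand $U'_{j\nu}$ has to satisfy
\begin{equation}\label{eqn:extend}
\beta\circ\big(1-U'_{j\nu}(\gamma_i)\big)=\alpha_i\circ\mathsf c'^{\,j\nu}_x(\gamma_i).
\end{equation}
For $j\neq i$, the map $1-U'_{j\nu}(\gamma_i)$ is invertible by genericity. So there is a unique solution, and it is continuous in $x$.

For $j=i$ we first modify the cocycle. Use the presentation with $a_1=\gamma_i$. By genericity, $U(a_2)$ and $U'_{i\nu}(a_2)$ have no common eigenvalue. So Lemma~\ref{Lemma:free} gives a cocycle with values in $\mathrm{Hom}(U'_{i\nu},U)$, continuous in $x$, whose value on $\gamma_i$ is
$$
-\,e_i\otimes\big(\alpha_i\circ\mathsf c'^{\,i\nu}_x(\gamma_i)\big).
$$
Add it to $\mathsf c'^{\,i\nu}_x$. Then $\beta=0$ solves \eqref{eqn:extend}, and $u'_{i\nu}$ is still $\gamma_i$-invariant. We make these modifications for all $i$ and $\nu$ before solving the equations with $j\neq i$. They do not change the quotient $E'/U$. By Lemma~\ref{Lemma:triangular}, $\xi^*_{E'}$ is the limit map of the subrepresentation $(E'/U)^*$, so it does not change either. Also $\xi_{E'}=\xi_{\rho'}$.

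Set $\alpha_{k_i}=\alpha_{\bar k_i}=\alpha_i$ and $v_{k_i}=-v_{\bar k_i}=v_i$, and extend equivariantly. Then (W1) and (S) hold.

\smallskip
\emph{Step 3. Distant walls.}
Let $k\subset h$ have disjoint walls. Their common perpendicular runs from some $s\in I_{\bar h}$ to some $t\in I_k$, and it meets the walls at $y$ and $z$. Take $p\in\xi(t)$ positive for $\mathsf o_k$, and $q\in\xi^*(s)$ with $q(p)=1$. Write
$$
v_k=q(v_k)\,p+w,\qquad w\in\ker q .
$$
The unit normal vectors to the walls form a compact set modulo $\Gamma$. So (S) gives, uniformly in $x$,
$$
q(v_k)\,|p|_z\geq c,\qquad\epsilon(h,k)\,\alpha_h(p)\geq c\,|p|_y,\qquad|w|_z\leq C,\qquad|\alpha_h|_y\leq C .
$$
By Theorem~\ref{Theorem:limit}(ii),
$$
\epsilon(h,k)\,\alpha_h(v_k)\geq\big(c-Ce^{-c\,d(h,k)}\big)\,|p|_y/|p|_z .
$$
By \eqref{eqn:contraction}, there is $D_0\geq 1$ such that the inequality of (W3) holds when $d(h,k)>D_0$. Moreover $|\alpha_h(v_k)|\to\infty$ as $d(h,k)\to\infty$, uniformly in $x$.

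\smallskip
\emph{Step 4. Nearby walls.}
Let $D\geq D_0$. Let $\mathcal W$ be the set of $\Gamma$-translates of the $k_i$. It contains one side of each wall. Let $m$ be an upper bound for $|\alpha_h(v_k)|$ over all $x$ and all pairs with $d(h,k)\leq D$. Choose $D'\geq D$ so that $|\alpha_h(v_k)|\geq2m$ when $d(h,k)>D'$.

The $\Gamma$-orbits in $\mathcal W\times\mathcal W$ correspond to double cosets $\langle\gamma_i\rangle\eta\langle\gamma_j\rangle$, and only finitely many of them have $d(h,k)\leq D'$. By Theorem~\ref{Theorem:separable}, there is a normal subgroup $\Delta$ of finite index such that these finitely many orbits have distinct images in $(\Delta\backslash\mathcal W)^2$. Define a $\Gamma$-invariant function $\varphi_x$ on $(\Delta\backslash\mathcal W)^2$ by
$$
\varphi_x([h],[k])=-\alpha_h(v_k)\qquad\text{if }d(h,k)\leq D,
$$
and by zero on all the pairs that are not of this form. For $h,k\in\mathcal W$, the number $\varphi_x([h],[k])$ vanishes when $D<d(h,k)\leq D'$, and its modulus is always at most $m$.

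Let $E_x=E'_x\oplus\R[\Delta\backslash\mathcal W]$. For $h\in\mathcal W$, replace $v_h$ by $v_h+[h]$, and extend $\alpha_h$ by $\alpha_h([k])=\varphi_x([h],[k])$. Define the data of $\bar h$ by (W1). The new pairing is zero when $d(h,k)\leq D$, and it is unchanged when $D<d(h,k)\leq D'$. When $d(h,k)>D'$, it has the old sign and at least half the old modulus. Finally, an orthogonal summand changes $\|y,z\|$ by a bounded factor. So (W2) and (W3) hold. \qed

\section{The stable Anosov locus}\label{Section:proof}

Every compact subset of $\mathcal A$ lies in some $\mathcal A_N$, and similarly for $\mathcal R$. For two families in $\mathcal A$, we write $\rho\simeq\rho'$ if they are homotopic as maps $X\to\mathcal A$. A fixed change of basis does not change the homotopy class, because it is realized in the connected group $\SL_N(\R)$ after adding a trivial summand. In particular we may permute direct summands.

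\subsection{Exchanging the dominant summand}

From now on $L$ is any real line bundle over $\UT(F_g)$.

\begin{Proposition}\label{Proposition:exchange}
Let $\rho^0,\rho^1\colon X\to\mathcal A$ be families of the same type $L$. There exist families $E^0_T,E^1_T\colon X\to\mathcal A$, continuous in $T\geq0$, such that:
\begin{enumerate}[(i)]
\item $E^i_T\simeq\rho^i$ for all $T\geq 0$;
\item given a compact subset of $\mathcal R$, for large $T$ every member of $E^i_T$ dominates all of its elements;
\item $E^0_T\oplus E^1_0\simeq E^0_0\oplus E^1_T$ for large $T$.
\end{enumerate}
If $\rho^i$ is constant in $x$, then $E^i_T$ can be taken constant in $x$.
\end{Proposition}

\begin{proof}
Assume first that $L$ satisfies \eqref{eqn:trivial}. Proposition~\ref{Proposition:existence} gives families $E^i$ with positive wall systems $(v^i_h,\alpha^i_h)$ of a common range $D$. For a constant family, we apply it with $X$ a point. Let $U^i$ be the sum of the orthogonal diagonal blocks of $E^i$. Add three more copies of $U^i$ as direct summands, and extend the wall system by zero. Now $E^i$ has determinant one. Let $E^i_T$ be its bending. It is Anosov for all $T\geq0$, by Lemma~\ref{Lemma:triangular} and Theorem~\ref{Theorem:bending}.

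Conjugation by block scalar matrices shrinks the off-diagonal blocks of $E^i$ to zero without changing eigenvalues. So $E^i\simeq\rho^i\oplus(U^i)^{\oplus4}$. The classes $w_1$ and $w_2$ of $(U^i)^{\oplus4}$ vanish. By Theorem~\ref{Theorem:components}(ii), it deforms to the trivial representation through orthogonal ones. This proves (i).

On a compact subset of $\mathcal R$ there is a uniform bound $\lambda_1(\sigma(\gamma))\leq C\ell(\gamma)$. So (ii) follows from Theorem~\ref{Theorem:bending}.

For (iii), consider on $E^0\oplus E^1$ the data
$$
v_h=(\cos\vartheta\ v^0_h,\ \sin\vartheta\ v^1_h),\qquad
\alpha_h=(\cos\vartheta\ \alpha^0_h,\ \sin\vartheta\ \alpha^1_h),\qquad\vartheta\in[0,\pi/2].
$$
They satisfy (W1) and (W2), and
$$
\alpha_h(v_k)=\cos^2\vartheta\ \alpha^0_h(v^0_k)+\sin^2\vartheta\ \alpha^1_h(v^1_k).
$$
The signs $\epsilon(h,k)$ are the same for both summands, and $\|y,z\|$ for the direct sum is the maximum of its values for the summands. So (W3) holds for each $\vartheta\in(0,\pi/2)$, and the bending with parameter $T$ is Anosov by Theorem~\ref{Theorem:bending}. At $\vartheta=0$ and $\vartheta=\pi/2$, the bendings are $E^0_T\oplus E^1_0$ and $E^0_0\oplus E^1_T$. They are Anosov for large $T$, by (ii). This proves (iii).

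For general $L$, recall that the $\gamma_i$ form a basis of homology. So there is a character $\tau\colon\Gamma\to\{\pm1\}$ such that the type of the families $\tau\otimes\rho^i$ satisfies \eqref{eqn:trivial}. Construct the triangular families and the bendings for $\tau\otimes\rho^i$, and tensor them all by $\tau$. This changes neither the moduli of eigenvalues nor the orthogonality of the added blocks, so the same arguments apply.
\end{proof}

\begin{Corollary}\label{Corollary:injective}
Let $\rho^0,\rho^1\colon X\to\mathcal A$ be families of the same type, with $\rho^1$ constant. If they are homotopic in $\mathcal R$, then they are homotopic in $\mathcal A$.
\end{Corollary}

\begin{proof}
Write $E^i=E^i_0$. In $\mathcal R$ there is a homotopy from $E^0$ to $E^1$. There is also a path in $\mathcal R$ from $E^1\oplus E^1$ to the trivial representation, because its class $w_2$ vanishes. Take $T$ so large that (iii) holds, and that $E^0_T$ and $E^1_T$ dominate every representation in this homotopy and this path. By Lemma~\ref{Lemma:triangular},
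\begin{align*}
\rho^0\simeq E^0_T&\simeq E^0_T\oplus E^1\oplus E^1\simeq E^0\oplus E^1_T\oplus E^1\\
&\simeq E^1\oplus E^1_T\oplus E^1\simeq E^1_T\simeq\rho^1.\qedhere
\end{align*}
\end{proof}

\subsection{Proofs of Theorems~\ref{Theorem:main} and~\ref{Theorem:homotopy}}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
Both classes are invariant under stable equivalence. Conversely, real line bundles are classified by $w_1$, and the components of $\mathcal R$ by $w_2$. So Corollary~\ref{Corollary:injective}, with $X$ a point, shows that the invariants are complete.

The Euler class of $\UT(F_g)$ is even. By the Gysin sequence, $H^1(\UT(F_g),\Z/2)$ contains $H^1(F_g,\Z/2)$ with index two, as the classes that vanish on the fiber. A Fuchsian representation in $\SO_0(2,1)$ has trivial $L_\rho$. For a Fuchsian representation in $\SL_2(\R)$, the limit map is a homeomorphism onto $\mathbb{RP}^1$, so $L_\rho$ is non-trivial on the fiber. Given $\rho\in\mathcal A_n$ and $\tau\colon\Gamma\to\{\pm1\}$, the representation $(\tau\otimes\rho)\oplus\tau^n$ lies in $\mathcal A_{n+1}$, and its line bundle has class $w_1(L_\rho)+\tau$. So every value of $w_1(L_\rho)$ occurs. Adding a representation in $\SO(3)$ with $w_2\neq0$ changes $w_2(\rho)$ and preserves $L_\rho$. So every pair of values occurs.
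\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:homotopy}]
The map is bijective on $\pi_0$ by Theorem~\ref{Theorem:main}. Let $k\geq1$.

For injectivity on $\pi_k$, let $\rho^0\colon S^k\to\mathcal A$ become null-homotopic in $\mathcal R\times\mathbb{RP}^\infty$. Let $\rho^1$ be one of its values, viewed as a constant family. The line bundle of $\rho^0$ over $S^k\times\UT(F_g)$ is trivial along $S^k$, since $x\mapsto\xi_x(t_0)$ is null-homotopic. By the K\"unneth formula for $w_1$, it is the pullback of $L_{\rho^1}$. So $\rho^0$ is null-homotopic in $\mathcal A$, by Corollary~\ref{Corollary:injective}.

For surjectivity, take any component of $\mathcal A$. Let $E_T$ be a path in it given by Proposition~\ref{Proposition:exchange}, and use $E_0\in\mathcal A_n$ as base point. After adding trivial summands to the path, we may assume that $E_0\oplus E_0$ is joined to the trivial representation in $\mathcal R_{2n}$. Consider
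$$
S\colon\mathcal R\to\mathcal R,\qquad S(\sigma)=E_0\oplus\sigma .
$$
Then $S\circ S$ is homotopic to the map induced by shifting the coordinates of $\R^\infty$ by $2n$ places. This map is homotopic to the identity, because the shift is homotopic to the identity through linear isometric embeddings. Hence $S$ is a homotopy equivalence.

Thus every class in $\pi_k(\mathcal R,E_0)$ is represented by $E_0\oplus\sigma$, for some $\sigma\colon S^k\to\mathcal R$ based at the trivial representation. For large $T$, the sphere $E_T\oplus\sigma$ lies in $\mathcal A$ and has constant limit map. Move its base point back to $E_0$ along the path. We obtain an element of $\pi_k(\mathcal A,E_0)$ that maps to the given class in $\pi_k(\mathcal R)$ and to zero in $\pi_k(\mathbb{RP}^\infty)$.

It remains to find a loop with non-trivial image in $\pi_1(\mathbb{RP}^\infty)$. View $E_0$ in $\SL_{2n}(\R)$, and conjugate it by a path in $\SO(2n)$ from $\mathrm{Id}$ to $-\mathrm{Id}$. This is a loop in $\mathcal A$, and along it a vector of $\xi(t_0)$ comes back to its opposite.
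\end{proof}

\section{Applications and examples}\label{Section:examples}

\begin{proof}[Proof of Corollary~\ref{Corollary:applications}]
(i) Let $\rho\in\mathcal A_3$ not be Hitchin. We use two known facts. Its limit curve is not null-homotopic in $\mathbb{RP}^2$ \cite[Section~6]{Barbot}, see also \cite[Theorem~4.5]{BCP}. Moreover $w_2(\rho)\equiv g-1$, by \cite[Theorem~B]{FR}, \cite[Theorem~1.4]{BCP}, or \cite[Corollary~1.1]{KN}. The first fact says that $w_1(L_\rho)$ is non-zero on the fiber of $\UT(F_g)$. There are $2^{2g}$ such classes. The lifts of $j$ to $\SL_2(\R)$ differ by characters $\Gamma\to\{\pm1\}$, so each of these classes belongs to exactly one lift. Each lift has Euler number $\pm(g-1)$, hence $w_2\equiv g-1$. Now apply Theorem~\ref{Theorem:main}.

(ii) The attracting eigenlines of $\rho(\Gamma)$ lie in $\overline\Omega$, hence so does the limit curve. Each limit line meets the closed cone in a ray, and these rays trivialize $L_\rho$. The representation is discrete and faithful, and it preserves the Hilbert metric of $\Omega$. So $M=\Omega/\rho(\Gamma)$ is a manifold homotopy equivalent to $F_g$. The quotient of the open cone is diffeomorphic to $M\times\R$, and its tangent bundle is the flat bundle of $\rho$. Thus $M$ is orientable and $w_2(\rho)=w_2(M)$. Both invariants vanish for $j\in\mathcal A_3$, so Theorem~\ref{Theorem:main} gives the equivalence. For $n=4$, recall that orientable 3-manifolds are spin.
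\end{proof}

\begin{Example}\rm
Up to conjugation in $\mathrm{GL}_n(\R)$, a Hitchin representation in $\SL_n(\R)$ deforms inside $\mathcal A_n$ to $\mathrm{Sym}^{n-1}\tilde\jmath$, for some lift $\tilde\jmath$ of $j$ \cite{Hitchin,Labourie}. Its line bundle is $L_{\tilde\jmath}^{\otimes(n-1)}$. The flat bundle is a sum of oriented plane bundles with Euler numbers $(n-1)(g-1)$, $(n-3)(g-1),\dots$, and of a trivial line when $n$ is odd. So $w_2=0$ for odd $n$, and $w_2\equiv k(g-1)$ for $n=2k$.

Hence all Hitchin representations of odd dimension are stably equivalent to each other. Those of dimension $n\equiv2\pmod4$ are stably equivalent to the reducible representations $\tilde\jmath\oplus1$ of Barbot. Those of dimension $n\equiv0\pmod4$ are stably equivalent to one of Barbot's representations if and only if $g$ is odd.
\end{Example}

\end{document}
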